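\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\andSep}{\,\,\,\text{ and }\,\,\,}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\NN}{{\mathbb{N}}}
\newcommand{\ca}{$C^*$-algebra}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}

\theoremstyle{definition}
\newtheorem{rmk}[lma]{Remark}

\title{Prime ideals in C*-algebras via the logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16N60, 46L05. Secondary 46H10.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gardella and Thiel that each proper ideal of a \ca{}, closed or not, lies in a prime ideal.
It uses only Zorn's lemma and the functional calculus of one normal element.
Neither polar decomposition nor the order of the \ca{} is needed.
\end{abstract}

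\maketitle

\section{Introduction}

A proper ideal $P$ of a ring is \emph{prime} if $JK \nsubseteq P$ for all ideals $J$ and $K$ with $J \nsubseteq P$ and $K \nsubseteq P$.
In the presence of a unit, any proper ideal can be enlarged to a maximal one, and hence to a prime one.
A ring without unit may have no prime ideals at all, as happens when all products are zero.
For \ca{s}, Gardella and Thiel showed that no unit is needed \cite[Theorem~2.4]{GT}, and they used this to study nonclosed Lie ideals.
We give a simpler proof of their result, which appears below as Theorem~\ref{prp:Prime}:

\begin{thmIntro}[Gardella--Thiel]
\label{ThmA}
Let $I$ be a proper ideal, not assumed to be closed, in a \ca{} $A$.
Then $A$ has a prime ideal that contains $I$.
\end{thmIntro}

The task is to find an element $b \in A$ with no power in $I$.
If $a \notin I$ is positive and $\|a\|<1$, then $b = 1/\log a$ is such an element, because
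\[
a = \Big( \frac{1}{\log a} \Big)^n \cdot a(\log a)^n
\]
for all $n \geq 1$, and both factors are continuous functions of $a$ that vanish at zero.
Up to a small change that allows $a$ to be any normal element, this identity is all the analysis in the proof.

\medskip

The plan of obtaining $b$ from a function that vanishes very slowly at zero is taken from \cite{GT}.
There, one sets $b = \sum_k 2^{-k}a^{1/k}$ and proves the estimate $a \leq (2^{2n^2}b^n)^2$.
An ideal need not be hereditary, so a domination lemma is required to pass from this inequality to membership in $I$, and that lemma rests on the generalized polar decomposition in \ca{s};
see \cite[Lemma~2.1, Proposition~2.2]{GT}.
The prime ideal is then obtained from the description of the semiprime closure by $m$-systems.

Our simplification is to divide $a$ by $b^n$ inside the commutative algebra $C^*(a)$, instead of comparing the two elements.
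Every ideal respects divisibility, so the domination lemma and polar decomposition drop out.
Using the logarithm removes the series and the estimate as well.
For the last step it is enough to take an ideal that is maximal among those containing $I$ and no power of $b$.
This is the classical argument of Krull \cite{Kru}, carried over to noncommutative rings by McCoy \cite{McC}.
It also underlies the theory of $m$-systems, and we give it in full.

\medskip

Factorizations of the form $a = b^nc_n$ are not new.
Functions that vanish more slowly than every power are a classical source of prime ideals in rings of continuous functions;
see \cite[Problem~2G]{GJ}.
Allan and Sinclair \cite{AS} obtained such factorizations in all Banach algebras with a bounded left approximate identity, by a refinement of Cohen's inductive construction;
see also \cite{dJJ}.
Lemma~\ref{prp:Factorization} is a special case of their theorem in which a formula replaces the construction, and our proof of Theorem~\ref{ThmA} does not use their result.

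The later theory of semiprime ideals in \ca{s}, due to Gardella, Kitamura and Thiel \cite{GKT}, is again built on polar decomposition.
Rings that satisfy the conclusion of Theorem~\ref{ThmA} are studied in \cite{GLT}, and recent work on maximal ideals in nonunital \ca{s} can be found in \cite{LM}.
Both of these papers quote Theorem~\ref{ThmA} from \cite{GT}.

\section{Power factorization and prime ideals in \texorpdfstring{$C^*$}{C*}-algebras}
\label{sec:Prime}

An \emph{ideal} of a \ca{} $A$ is an additive subgroup that is stable under left and right multiplication by elements of $A$.
It is not required to be closed, self-adjoint, or stable under scalar multiplication.
(If ideals are required to be linear subspaces, the proof applies word for word.)
We write $\sqrt{I}$ for the intersection of the prime ideals that contain an ideal $I$, the empty intersection being $A$.

We first factor normal elements in Lemma~\ref{prp:Factorization}, and then construct the prime ideal in Theorem~\ref{prp:Prime}.
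The one fact about \ca{s} that we use is continuous functional calculus:
for normal $a \in A$, there is a homomorphism $f \mapsto f(a)$ from the algebra of continuous functions $f \colon \CC \to \CC$ with $f(0)=0$ into $A$ that sends the identity function to $a$.

\begin{lma}
\label{prp:Factorization}
Let $a$ be a normal element in a \ca{} $A$.
Then there are $b,c_1,c_2,\ldots \in A$ such that $a = b^nc_n$ for all $n \geq 1$.
\end{lma}
\begin{proof}
For $z \in \CC \setminus \{0\}$, set $\ell(z) := 1 + \big| \log|z| \big|$.
The functions
\[
f(z) := 1/\ell(z) \andSep g_n(z) := z\,\ell(z)^n
\]
tend to $0$ as $z \to 0$, so they extend continuously to $\CC$ with $f(0)=g_n(0)=0$.
Since $z = f(z)^ng_n(z)$ for all $z \in \CC$, we may take $b := f(a)$ and $c_n := g_n(a)$.
\end{proof}

\begin{thm}
\label{prp:Prime}
Let $I$ be a proper ideal in a \ca{} $A$.
Then there is a prime ideal $P \subseteq A$ with $I \subseteq P$.
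Equivalently, $\sqrt{I} \neq A$.
\end{thm}
\begin{proof}
Each $x \in A$ is the sum of the normal elements $\tfrac{1}{2}(x+x^*)$ and $\tfrac{1}{2}(x-x^*)$, so there is a normal element $a \notin I$.
Write $a = b^nc_n$ as in Lemma~\ref{prp:Factorization}.
Since $a \notin I$, we have $b^n \notin I$ for all $n \geq 1$.

The family of ideals that contain $I$ but no power of $b$ is therefore nonempty, and it is closed under unions of nonempty chains.
By Zorn's lemma, it has a maximal member $P$, and $P \neq A$ because $b \notin P$.
Let $J$ and $K$ be ideals, neither contained in~$P$.
By maximality, there are $m,n \geq 1$ with $b^m \in P+J$ and $b^n \in P+K$.
Then
\[
b^{m+n} \in (P+J)(P+K) \subseteq P + JK.
\]
Since $b^{m+n} \notin P$, we get $JK \nsubseteq P$.
Thus, $P$ is prime.
\end{proof}

This completes the proof of Theorem~\ref{ThmA}.
The remaining remarks concern the scope of the argument.

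\begin{rmk}
Completeness was used only inside $C^*(a)$, where $a$ or $ia$ is self-adjoint.
Hence, the same proof works for every $*$-subalgebra $A$ of a \ca{} such that $C^*(h) \subseteq A$ for all self-adjoint $h \in A$.
\end{rmk}

\begin{rmk}
The theorem of Allan and Sinclair \cite[Theorem~1]{AS} includes the following statement:
if $A$ is a Banach algebra with a bounded left approximate identity and $a \in A$, then there are $b,c_1,c_2,\ldots \in A$ with $a = b^nc_n$ for all $n \geq 1$.
Applying this to any $a \notin I$, in place of Lemma~\ref{prp:Factorization}, extends Theorem~\ref{prp:Prime} to all such algebras.
In particular, the theorem holds for $L^p$-operator algebras with a bounded approximate identity.
The possibility of an extension to $L^p$-operator algebras was raised in the introduction of \cite{GT}.
\end{rmk}

\begin{rmk}
The nonconstructive step cannot be avoided, since Theorem~\ref{prp:Prime} yields a free ultrafilter on $\NN$.
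Indeed, let $P \subseteq c_0$ be a prime ideal containing the finitely supported sequences.
For $E \subseteq \NN$, let $c_0(E)$ be the ideal of null sequences supported in $E$.
The ideals $c_0(E)$ and $c_0(\NN \setminus E)$ have product $\{0\}$ and sum $c_0$, so exactly one of them lies in $P$.
The family of sets $E$ with $c_0(E) \subseteq P$ contains the finite sets and is closed under subsets and finite unions.
The complements of its members thus form a free ultrafilter.
\end{rmk}

\end{document}
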